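\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\wnabla}{\widetilde{\nabla}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cyc}{\mathop{\mathfrak{S}}\limits_{XYZ}}

\title{Strongly degenerate homogeneous pseudo-K\"ahler structures of linear type and flat connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Castrill\'on L\'opez and Luj\'an on the local form of a pseudo-K\"ahler metric with a strongly degenerate homogeneous structure of linear type. Subtracting one explicit term from the Levi-Civita connection makes it flat, and the required coordinates are affine coordinates of this flat connection. The argument yields a normal form depending only on the signature and one real constant.
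\end{abstract}

\section{Introduction}

The theorem of Ambrose and Singer \cite{AS} describes the homogeneity of a Riemannian manifold through a tensor field, called a homogeneous structure, and it has a counterpart for metrics of any signature \cite{GO}. The most elementary of these tensors, those of linear type, are built from vector fields. For definite metrics they lead to hyperbolic spaces \cite{TV}. For indefinite metrics the vector fields may be isotropic, and Montesinos Amilibia \cite{Mon} showed that singular homogeneous plane waves then appear.

The pseudo-K\"ahler structures of linear type were studied by Batat, Gadea and Oubi\~na \cite{BGO}. In the strongly degenerate case, Castrill\'on L\'opez and Luj\'an \cite[Theorem 3.2]{CL} found the local form of the metric, which is a complex analogue of those waves. Their proof starts from curvature identities of \cite{BGO}. It then builds coordinates from a foliation and from the holonomy representation, computes the Christoffel symbols and the curvature in these coordinates, and integrates the recurrence equation of the curvature. Their later paper \cite{CL2} covers all degenerate structures and removes the mixed terms from the local form, following the same route to the coordinates. A general description of complex pp-waves in Lorentz-K\"ahler signature is due to Galaev \cite{Gal}.

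The purpose of this note is to prove the theorem of \cite{CL} without holonomy, foliations or any computation of curvature in coordinates. Let $\xi$ be the isotropic vector field defining the structure, $h$ the Hermitian metric, and $\alpha=h(\cdot,\xi)$. The Bianchi identities determine the curvature up to a real constant $c$. Our main observation is that
\[
D_XY=\nabla_XY-c\,\alpha(X)\alpha(Y)\xi
\]
is then a flat torsion-free connection preserving $h-c\,\alpha\otimes\bar\alpha$. In suitable affine coordinates of $D$ the metric already has the desired form, with explicit coefficients.

Several ingredients are not new. The derivative of $\xi$ and the cyclic identity \eqref{cyclic} below are due to \cite{BGO}. The form $\alpha$, the function $w$, and the passage from \eqref{cyclic} to the shape of the curvature come from \cite{CL,CL2}. All of them are proved again here. The connection $D$ is a Hermitian version of an idea of Kerr and Schild \cite{KS} (see also \cite{Xan}), who exploited the simple behaviour of curvature when the square of a null $1$-form is added to a metric. We have not found it used for the present problem.

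Section 2 fixes the notation. Section 3 contains the whole proof. Section 4, which is not needed for it, shows that every value of $c$ occurs and that $c$ is an invariant of the geometry.

\section{Preliminaries}

Let $(M,g,J)$ be a connected pseudo-K\"ahler manifold with Levi-Civita connection $\nabla$. We write $R_{XY}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R_{XYZW}=g(R_{XY}Z,W)$, and we put $\beta\wedge\gamma=\beta\otimes\gamma-\gamma\otimes\beta$ for $1$-forms.

\begin{definition}
A $(1,2)$-tensor field $S$ is a homogeneous pseudo-K\"ahler structure if the connection $\wnabla=\nabla-S$ satisfies
\[
\wnabla g=0,\qquad \wnabla J=0,\qquad \wnabla R=0,\qquad \wnabla S=0.
\]
It is strongly degenerate of linear type if, for an isotropic vector field $\xi\neq0$,
\begin{equation}\label{Sreal}
S_XY=g(X,Y)\xi-g(Y,\xi)X-g(X,JY)J\xi+g(JY,\xi)JX.
\end{equation}
\end{definition}

We regard $TM$ as a complex vector bundle by setting $iX=JX$. The Hermitian metric
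\[
h(X,Y)=g(X,Y)+ig(X,JY)
\]
is complex linear in $X$ and antilinear in $Y$. With
\[
\theta=g(\cdot,\xi),\qquad \alpha=h(\cdot,\xi)=\theta-i\,\theta\circ J,
\]
we have $\alpha(\xi)=0$, and \eqref{Sreal} becomes
\begin{equation}\label{S}
S_XY=h(Y,X)\xi-\alpha(Y)X.
\end{equation}

We shall use the following textbook facts (see \cite{KN}). The curvature satisfies both Bianchi identities and the pair symmetry $R_{XYZW}=R_{ZWXY}$. Each $R_{XY}$ is complex linear and skew-Hermitian, and $R_{JX,JY}=R_{XY}$, or equivalently $R_{JX,Y}+R_{X,JY}=0$. On a coordinate ball closed $1$-forms are exact, and for a flat connection every covector extends to a unique parallel $1$-form.

\section{Strongly degenerate structures and a flat connection}

In this section $\dim M=2n+4$, $n\geq0$, and $S$ is a strongly degenerate homogeneous pseudo-K\"ahler structure of linear type.

\begin{lemma}\label{lemma xi}
The field $\xi$ is $\wnabla$-parallel, hence nowhere zero, and
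\begin{equation}\label{derivatives}
\nabla_X\xi=\bar\alpha(X)\xi,\qquad \nabla_X\alpha=\alpha(X)\alpha,\qquad d\alpha=0,\qquad R_{XY}\xi=0.
\end{equation}
\end{lemma}

\begin{proof}
An antilinear map has real trace zero, so by \eqref{S} the real trace of $X\mapsto S_XY$ is $-(2n+4)\theta(Y)$. Thus $\wnabla S=0$ gives $\wnabla\theta=0$, and $\wnabla\xi=0$. It follows that $\nabla_X\xi=S_X\xi=\bar\alpha(X)\xi$ and $\nabla_X\alpha=h(\cdot,\nabla_X\xi)=\alpha(X)\alpha$. As $\nabla\alpha$ is symmetric, $d\alpha=0$. Finally, $R_{XY}\xi=d\bar\alpha(X,Y)\xi=0$.
\end{proof}

Let $N$ be the complex linear endomorphism $NY=\alpha(Y)\xi$. Then
\begin{equation}\label{N}
N\xi=0,\qquad \alpha\circ N=0,\qquad \nabla_XN=(\alpha+\bar\alpha)(X)\,N.
\end{equation}

\begin{lemma}\label{lemma R}
There is a constant $c\in\R$ such that
\begin{equation}\label{R}
R_{XY}=c\,(\bar\alpha\wedge\alpha)(X,Y)\,N.
\end{equation}
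\end{lemma}

\begin{proof}
The equation $\wnabla R=0$ says that
\[
(\nabla_XR)_{YZ}=[S_X,R_{YZ}]-R_{S_XY,Z}-R_{Y,S_XZ}.
\]
Since $R_{YZ}$ is skew-Hermitian and kills $\xi$, formula \eqref{S} gives
\[
[S_X,R_{YZ}]W=h(R_{YZ}W,X)\xi+\alpha(W)R_{YZ}X=-S_{R_{YZ}X}W.
\]
By pair symmetry $R_{\xi,Z}=R_{J\xi,Z}=0$ for all $Z$, so that
\[
(\nabla_XR)_{YZ}=-S_{R_{YZ}X}+R_{\alpha(Y)X,Z}+R_{Y,\alpha(Z)X}.
\]
Take the cyclic sum over $X,Y,Z$. The left-hand side drops out by the second Bianchi identity, and the first term on the right by the first one. Reordering the remaining terms and using $R_{JY,Z}+R_{Y,JZ}=0$, we get
\begin{equation}\label{cyclic}
0=\cyc\bigl(R_{\alpha(X)Y,Z}+R_{Y,\alpha(X)Z}\bigr)=2\cyc\theta(X)R_{YZ}.
\end{equation}
Applied to $JX,JY,JZ$, this gives the same identity with $\theta\circ J$ in place of $\theta$. Each $2$-form $R_{\cdot\,\cdot\,ZW}$ therefore has zero wedge product with the two independent $1$-forms $\theta$ and $\theta\circ J$, and so it is a multiple of $\sigma=\theta\wedge(\theta\circ J)$. By pair symmetry,
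\[
R_{XYZW}=2c\,\sigma(X,Y)\sigma(Z,W)
\]
for a real function $c$, which is constant because $R$ and $\sigma\neq0$ are both $\wnabla$-parallel. This is \eqref{R}, since $\bar\alpha\wedge\alpha=-2i\sigma$ and $g(iNZ,W)=-\sigma(Z,W)$.
\end{proof}

\begin{lemma}\label{lemma D}
The connection $D_X=\nabla_X-c\,\alpha(X)N$ is torsion-free and flat. It preserves $J$ and the non-degenerate Hermitian form $h_0=h-c\,\alpha\otimes\bar\alpha$, and it satisfies $D_X\alpha=\alpha(X)\alpha$.
\end{lemma}

\begin{proof}
The expression $\alpha(X)NY=\alpha(X)\alpha(Y)\xi$ is symmetric and complex bilinear, so $D$ is torsion-free and $DJ=0$. As $d\alpha=0$ and the endomorphisms $\alpha(X)N$ commute with each other, \eqref{N} and \eqref{R} show that the curvature of $D$ is
\[
R_{XY}-c\bigl(\alpha(Y)\nabla_XN-\alpha(X)\nabla_YN\bigr)=R_{XY}-c\,(\bar\alpha\wedge\alpha)(X,Y)N=0.
\]
From $\alpha\circ N=0$ we get $D_X\alpha=\nabla_X\alpha=\alpha(X)\alpha$. Hence
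\begin{align*}
(D_Xh)(Y,Z)&=c\,h(\alpha(X)NY,Z)+c\,h(Y,\alpha(X)NZ)\\
&=c\,(\alpha+\bar\alpha)(X)\,\alpha(Y)\bar\alpha(Z)=c\,\bigl(D_X(\alpha\otimes\bar\alpha)\bigr)(Y,Z),
\end{align*}
that is, $Dh_0=0$. Lastly, $h_0(\cdot,\xi)=\alpha$. So if $h_0(X,\cdot)=0$, then $\alpha(X)=0$, whence $h(X,\cdot)=0$ and $X=0$.
\end{proof}

\subsection{The local form of the metric}

We use complex coordinates $w=w^1+iw^2$, $z=z^1+iz^2$ and $u^a=x^a+iy^a$, $a=1,\ldots,n$, on $\C^{n+2}$. As in \cite{CL}, a product $ds\,dt$ of two different differentials stands for $ds\otimes dt+dt\otimes ds$, while $ds\,ds=ds\otimes ds$.

\begin{theorem}\label{main}
Let $(M,g,J)$ be a pseudo-K\"ahler manifold of dimension $2n+4$, $n\geq0$, with a strongly degenerate homogeneous pseudo-K\"ahler structure of linear type. Around any $p\in M$ there are holomorphic coordinates $(w,z,u^1,\ldots,u^n)$ in which
\begin{multline}\label{metric}
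g=dw^1dz^1+dw^2dz^2+b\,(dw^1dw^1+dw^2dw^2)+\sum_{a=1}^nr_a(dx^adw^1+dy^adw^2)\\
+\sum_{a=1}^ns_a(dx^adw^2-dy^adw^1)+\sum_{a=1}^n\epsilon_a(dx^adx^a+dy^ady^a).
\end{multline}
Here $\epsilon_a=\pm1$, and $b,r_a,s_a$ are functions of $w^1,w^2$ such that, for some $b_0\in\R$,
\begin{equation}\label{pde}
\frac{\partial s_a}{\partial w^1}=\frac{\partial r_a}{\partial w^2},\qquad
\frac{\partial s_a}{\partial w^2}=-\frac{\partial r_a}{\partial w^1},\qquad
\Delta b=\frac{b_0}{|w|^4},
\end{equation}
$\Delta$ being the Laplacian in $w^1,w^2$. Moreover, one can arrange that $p$ has coordinates $(1,0,\ldots,0)$ and that
\[
r_a=s_a=0,\qquad b=\frac{c}{|w|^2},\qquad b_0=4c,
\]
where $c$ is the constant of Lemma \ref{lemma R}.
\end{theorem}

Without its last sentence this is \cite[Theorem 3.2]{CL}. (In the arXiv version the signs $\epsilon_a$ are missing from the displayed metric, but they appear in the statement and in its proof.)

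\medskip

\begin{proof}
On a coordinate ball around $p$, write $\alpha=dv$ with $v(p)=0$, and put $w=e^{-v}$. Then $dw=-w\alpha$ is complex linear, and it is $D$-parallel:
\[
D_X\,dw=-dw(X)\,\alpha-w\,\alpha(X)\alpha=0.
\]
The vector $f=-\xi_p$ is non-zero and isotropic for the non-degenerate Hermitian form $h_0$. It therefore belongs to a complex basis $e,f,e_1,\ldots,e_n$ of $T_pM$ whose only non-zero products are
\[
h_0(e,f)=h_0(f,e)=1,\qquad h_0(e_a,e_a)=\epsilon_a=\pm1.
\]
The first element of the dual basis is $h_0(\cdot,f)=-\alpha_p=dw_p$. Since $D$ is flat, the other elements extend to $D$-parallel $1$-forms. These are complex linear because $DJ=0$, and closed because $D$ is torsion-free. They are thus the differentials of holomorphic functions $z,u^1,\ldots,u^n$ vanishing at $p$, which together with $w$ form a coordinate system near $p$.

The parallel tensor $h_0$ has constant coefficients in this parallel coframe. As $h=h_0+c\,\alpha\otimes\bar\alpha$ and $\alpha=-dw/w$, we obtain
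\begin{equation}\label{h}
h=dw\otimes d\bar z+dz\otimes d\bar w+\sum_{a=1}^n\epsilon_a\,du^a\otimes d\bar u^a+\frac{c}{|w|^2}\,dw\otimes d\bar w.
\end{equation}
The real part of \eqref{h} is \eqref{metric} with $r_a=s_a=0$ and $b=c/|w|^2$. Since $\Delta|w|^{-2}=4|w|^{-4}$, the equations \eqref{pde} hold with $b_0=4c$.
\end{proof}

\section{The model on $\C^{n+2}-\{w=0\}$}

The construction can be reversed. This recovers, for the metrics \eqref{h}, the existence result of \cite[\S3.3]{CL}.

\begin{proposition}
For all $c\in\R$ and all signs $\epsilon_a$, the metric \eqref{h} on $\C^{n+2}-\{w=0\}$ is pseudo-K\"ahler and admits a strongly degenerate homogeneous structure of linear type whose constant is $c$.
\end{proposition}

\begin{proof}
Let $D$ be the standard flat connection, and let $h_0$ be \eqref{h} without its last term. The field $\xi=-\bar w^{-1}\partial_{z^1}$ is isotropic, and $\alpha=h(\cdot,\xi)=h_0(\cdot,\xi)=-dw/w$. We have $D_X\xi=\bar\alpha(X)\xi$ and $D_X\alpha=\alpha(X)\alpha$. Define $N$ as before and put $\nabla_X=D_X+c\,\alpha(X)N$. The computations of Lemma \ref{lemma D}, with $(D,h_0,-c)$ in place of $(\nabla,h,c)$, show that $\nabla$ is torsion-free, preserves $J$ and $h$, and has curvature \eqref{R}. So $h$ is pseudo-K\"ahler and $\nabla$ is its Levi-Civita connection.

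The endomorphisms $S_X$ given by \eqref{S} are complex linear and skew-Hermitian, and $S_X\xi=\bar\alpha(X)\xi=\nabla_X\xi$. Hence $\wnabla=\nabla-S$ preserves $g$, $J$ and $\xi$. It then preserves $S$ and $R$, which are built from these tensors with constant coefficients.
\end{proof}

\begin{corollary}
Two connected pseudo-K\"ahler manifolds with strongly degenerate homogeneous structures of linear type are locally holomorphically isometric if and only if they have the same signature and the same constant $c$.
\end{corollary}

\begin{proof}
The signature determines the $\epsilon_a$ up to order, so the condition is sufficient by Theorem \ref{main}. Conversely, $c=0$ exactly when $g$ is flat. If $c\neq0$, then \eqref{derivatives}, \eqref{N} and \eqref{R} give $\nabla R=4\theta\otimes R$ with $R$ nowhere zero. Thus $g$ determines $\theta$, and $(g,J)$ determines $c$ through \eqref{R}.
\end{proof}

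\end{document}
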